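\documentclass[fontsize=11pt,paper=a4,abstract=on]{scrartcl}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\fe}{f_{\mathrm e}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Areg}{\mathcal A}
\newcommand{\Breg}{\mathcal B}
\newcommand{\Val}{\mathcal V}
\newcommand{\Rte}{\mathcal R}
\newcommand{\RZ}{R_{\mathrm Z}}
\newcommand{\VZS}{V_{\mathrm{ZS}}}
\newcommand{\VZZ}{V_{\mathrm{ZZ}}}
\newcommand{\dd}{\,\mathrm d}

\title{Short Proofs of the Averaged BSC Conjecture and of the Extremality of
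Z- and S-Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Let $(X,Y)$ be a doubly symmetric binary source and let $U-X-Y-V$ be a Markov
  chain with binary $U,V$. Pichler recently proved three conjectures about the
  triple $(I(U;V),I(U;X),I(Y;V))$. We give short proofs of all three of his
  theorems, at full strength. For the averaged BSC conjecture, we write down a
  time-sharing of four pairs of binary symmetric channels that dominates any
  given pair of channels. The verification is a termwise comparison of two
  power series. The other two theorems concern $Y=X$: at given $I(U;X)$ and
  $I(Y;V)$, a Z-channel and an S-channel maximise $I(U;V)$, and two Z-channels
  minimise it. We deduce both from the sign of one derivative, which follows
  from Chebyshev's covariance inequality. The original proof for the maximum
  uses three certified computations; ours uses none.
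\end{abstract}

\tableofcontents

\section{Introduction}

Pichler~\cite{Pichler} solved three extremal problems for a pair of binary
channels acting on a doubly symmetric binary source. His proofs go through
supporting hyperplanes or optimality conditions. We prove the same theorems
directly, by starting from an arbitrary pair of channels and improving it. No
result of~\cite{Pichler} is assumed.

\paragraph{The averaged BSC conjecture.}
Pichler, Piantanida and Matz~\cite[Conj.~5.2]{PPM} conjectured that, once
time-sharing is allowed, binary symmetric channels (BSCs) do as well as
arbitrary binary channels. They also showed that time-sharing cannot be
omitted~\cite[Prop.~5.3]{PPM}. The proof of the conjecture
in~\cite[Thm.~3.1]{Pichler} passes to a Lagrangian and bounds it by
supermodularity, with a case distinction on the directions in which the
channels are skewed. We exhibit the time-sharing weights instead. One
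calculation then covers all channels and all crossover probabilities.

\paragraph{The double-sided information bottleneck.}
For $Y=X$, Dikshtein, Ordentlich and Shamai~\cite[Conj.~1 and~2]{DOS}
conjectured that Z- and S-channels give the extreme values of $I(U;V)$ when
$I(U;X)$ and $I(Y;V)$ are prescribed. For binary outputs this
is~\cite[Thms.~4.4 and~4.5]{Pichler}. That proof identifies the interior
stationary points, excludes them by a Hessian analysis, and treats the boundary
with two dual certificates. For the maximum, the Hessian analysis rests on a
polynomial of degree $52$, an interval sweep over $88$ cells and a positivity
certificate in seven variables. We show that any pair of channels can be
deformed into either extremal pair with both rates constant and $I(U;V)$
monotone. The Hessian, the certificates and the computations are then
unnecessary.

\paragraph{Related methods.}
We take from~\cite{Pichler} the representation by biases, the separation of
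even and odd parts, the choice of the four BSC pairs, and the skew coordinate.
Our two key inequalities also have counterparts there. For oppositely skewed
channels, \eqref{eq:key} amounts to the non-strict form
of~\cite[Lem.~3.10]{Pichler}. What is new is its termwise proof and the
observation that its right-hand side is itself attained by time-sharing. The
covariance in Proposition~\ref{prop:sign} is, after an integration by parts, a
negative multiple of the residual whose sign is found
in~\cite[Prop.~4.7]{Pichler} by Green's identity and a reflection. There the
sign serves only to locate stationary points. We give a shorter proof of it,
and read it as the sign of a derivative valid away from stationary points too.
In that form it suffices for both theorems.

Expanding entropies in moments of the bias is a familiar device for symmetric
channels~\cite{WS,Boczkowski}. The weight $w$ in Section~\ref{sub:sign} is a
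ratio of second derivatives that Tang and Chen~\cite{TC} use for a different
purpose, a cardinality bound.

\paragraph{Organisation.}
Section~\ref{sec:setting} fixes the notation and sketches the arguments.
Section~\ref{sec:bsc} treats the averaged BSC conjecture and
Section~\ref{sec:dsib} the two bottleneck conjectures. These two sections are
independent of each other.

\paragraph{Verification and use of AI tools.}
The proofs and the text were produced by a language model. Unlike those
of~\cite{Pichler}, the proofs have not been formalised; every step can be
checked by hand.

\section{Setting, representation and outline}\label{sec:setting}

\subsection{The source and the regions}

Let $X$ be a uniform bit and let $Y$ be obtained by flipping $X$,
independently, with probability $p\in[0,1]$. A binary channel has input and
output alphabet $\{0,1\}$. We apply one such channel to $X$ and one to $Y$, and
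call the outputs $U$ and $V$, so that $U-X-Y-V$. As in~\cite{Pichler}, $I(U;X)$
and $I(Y;V)$ are the \emph{rates} of the pair of channels and $I(U;V)$ is its
\emph{value}. Logarithms are natural and $0\log0=0$.

\begin{definition}
  The region $\Areg(p)$ consists of all $(R_0,R_1,R_2)\in\R^3$ such that
  \[
    R_0\le I(U;V),\qquad R_1\ge I(U;X),\qquad R_2\ge I(Y;V)
  \]
  for some pair of binary channels. Requiring both channels to be BSCs gives
  the region $\Breg(p)\subseteq\Areg(p)$.
\end{definition}

\subsection{The biases}

Put $\delta:=1-2p=\E[(-1)^{X+Y}]$, $\pi_u:=P(U=u)$ and $\rho_v:=P(V=v)$. The
\emph{biases} of the output letters are
\[
  s_u:=\E[(-1)^X\mid U=u],\qquad t_v:=\E[(-1)^Y\mid V=v],
\]
where a letter of probability zero is given bias $0$. Throughout, $S$ and $T$
denote \emph{independent} random variables distributed as $s_U$ and $t_V$. On
$[-1,1]$ define
\[
  f(z):=(1+z)\log(1+z),\qquad \fe(z):=\tfrac12\bigl(f(z)+f(-z)\bigr).
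\]

\begin{proposition}[{cf.~\cite[Prop.~2.4]{Pichler}}]\label{prop:bias}
  We have $\E S=\E T=0$ and
  \[
    I(U;X)=\E\fe(S),\qquad I(Y;V)=\E\fe(T),\qquad I(U;V)=\E f(\delta ST).
  \]
\end{proposition}

\begin{proof}
  The means vanish because $X$ and $Y$ are uniform. Bayes' rule gives
  \begin{equation}\label{eq:channel}
    P(u\mid x)=\pi_u\bigl(1+(-1)^xs_u\bigr),\qquad
    P(v\mid y)=\rho_v\bigl(1+(-1)^yt_v\bigr).
  \end{equation}
  Averaging the product of these over $(X,Y)$ gives
  $P(u,v)=\pi_u\rho_v(1+\delta s_ut_v)$. Now insert the three formulas into the
  definition of mutual information.
\end{proof}

Conversely, \eqref{eq:channel} turns every centred law on at most two points of
$[-1,1]$ into a binary channel. The BSC with crossover $(1-s)/2$ has
equiprobable biases $\pm s$. Hence
\begin{equation}\label{eq:bsc}
  \bigl(\fe(\delta st),\,\fe(s),\,\fe(t)\bigr)\in\Breg(p)
  \qquad\text{for all }s,t\in[-1,1].
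\end{equation}

\subsection{Outline of the proofs}

\paragraph{The averaged BSC conjecture.}
We average the four points \eqref{eq:bsc} with $(s,t)=(s_u,t_v)$. Any weights
with marginals $\pi$ and $\rho$ reproduce the two rates. One of the two choices
$\pi_u\rho_v(1\pm\delta s_ut_v)$ also gives at least the original value,
because the odd moments of a centred two-point law share one sign.

\paragraph{The double-sided information bottleneck.}
The channels of a given rate form a curve that runs from a Z-channel through a
BSC to an S-channel, and is parametrised by a skew. At fixed rates, the value
is therefore a function $F(\xi,\eta)$ of two skews. We show that
$\partial_1F\le0$ when $\eta\ge0$ and $\xi+\eta\ge0$. By symmetry, this lets us
raise the value by moving to the line $\xi=-\eta$ and then outwards along it.
Doing the same with the line $\xi=\eta$ lowers the value.

\section{The averaged BSC conjecture}\label{sec:bsc}

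\begin{theorem}\label{thm:main}
  The regions $\Areg(p)$ and $\Breg(p)$ have the same convex hull for all
  $p\in[0,1]$.
\end{theorem}

\begin{proof}
  Fix a pair of binary channels and put $\Theta:=\delta ST\in[-1,1]$, so that
  $\E\Theta=0$. Since $\pi_1s_1=-\pi_0s_0$, for every $k\ge1$ we have
  \[
    \E S^{2k+1}=\pi_0s_0\bigl(s_0^{2k}-s_1^{2k}\bigr),
  \]
  and the sign of this number does not depend on $k$. The same is true for $T$.
  By independence, there is an $\varepsilon\in\{-1,1\}$ with
  $\varepsilon\,\E\Theta^{2k+1}=\lvert\E\Theta^{2k+1}\rvert$ for all $k\ge1$.

  The Taylor series
  \[
    f(z)=z+\sum_{k\ge1}\Bigl[\frac{z^{2k}}{2k(2k-1)}
      -\frac{z^{2k+1}}{2k(2k+1)}\Bigr],\qquad
    \fe(z)=\sum_{k\ge1}\frac{z^{2k}}{2k(2k-1)}
  \]
  converge absolutely and uniformly on $[-1,1]$. Comparing term by term,
  \begin{equation}\label{eq:key}
    I(U;V)=\E f(\Theta)
    \le\sum_{k\ge1}\frac{\E\Theta^{2k}+\varepsilon\,\E\Theta^{2k+1}}{2k(2k-1)}
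    =\E\bigl[(1+\varepsilon\Theta)\,\fe(\Theta)\bigr].
  \end{equation}

  Set $q_{uv}:=\pi_u\rho_v(1+\varepsilon\delta s_ut_v)\ge0$. As $\E S=\E T=0$,
  these numbers form a probability distribution with marginals $\pi$ and
  $\rho$. So, by \eqref{eq:bsc} and Proposition~\ref{prop:bias},
  $\conv\Breg(p)$ contains the point
  \[
    \sum_{u,v}q_{uv}\bigl(\fe(\delta s_ut_v),\,\fe(s_u),\,\fe(t_v)\bigr)
    =\Bigl(\E\bigl[(1+\varepsilon\Theta)\,\fe(\Theta)\bigr],\ I(U;X),\ I(Y;V)\Bigr),
  \]
  whose first coordinate is at least $I(U;V)$ by \eqref{eq:key}. The set
  $\Breg(p)$, and hence its convex hull, is stable under lowering the first
  coordinate and raising the other two. Therefore
  $\Breg(p)\subseteq\Areg(p)\subseteq\conv\Breg(p)$, and the convex hulls
  agree.
\end{proof}

\section{The double-sided information bottleneck at
\texorpdfstring{$p=0$}{p = 0}}\label{sec:dsib}

\subsection{Setting and statements}

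From now on $Y=X$, so $\delta=1$. For $a,b\in[0,1]$, consider the centred law
on $\{a,-b\}$. Its weights are $\frac b{a+b}$ and $\frac a{a+b}$ if $ab>0$, and
it is the point mass at $0$ if $ab=0$. It depends continuously on $(a,b)$, and
the bias law of every binary channel is of this form. If $S$ has parameters
$(a,b)$ and $T$ has parameters $(c,d)$, write
\[
  \Rte(a,b):=\E\fe(S),\qquad \Val(a,b,c,d):=\E f(ST)
\]
for the rate and the value. These functions are continuous on $[0,1]^2$ and
$[0,1]^4$ and smooth in the interiors. Negating $S$ and $T$, or exchanging
them, shows that
\begin{equation}\label{eq:sym}
  \Rte(a,b)=\Rte(b,a),\qquad \Val(a,b,c,d)=\Val(b,a,d,c)=\Val(c,d,a,b).
\end{equation}

\begin{definition}
  For $\alpha\in[0,1]$, the parameters $(\alpha,1)$ define a \emph{Z-channel}
  and the parameters $(1,\alpha)$ an \emph{S-channel}. For
  $\alpha,\beta\in[0,1]$ put
  \[
    \RZ(\alpha):=\Rte(\alpha,1),\qquad
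    \VZS(\alpha,\beta):=\Val(\alpha,1,1,\beta),\qquad
    \VZZ(\alpha,\beta):=\Val(\alpha,1,\beta,1).
  \]
\end{definition}

By \eqref{eq:sym}, both channels have rate $\RZ(\alpha)$, and $\VZS$ and $\VZZ$
are symmetric functions. The function
$\RZ(\alpha)=(\fe(\alpha)+\alpha\log2)/(1+\alpha)$ is an increasing
homeomorphism from $[0,1]$ onto $[0,\log2]$, since for $0<\alpha<1$
\[
  (1+\alpha)^2\RZ'(\alpha)=(1+\alpha)\artanh\alpha+\log2-\fe(\alpha)>0 .
\]

\begin{theorem}\label{thm:c1}
  Let $\alpha,\beta\in(0,1)$. Every pair of binary channels with
  $I(U;X)\le\RZ(\alpha)$ and $I(Y;V)\le\RZ(\beta)$ satisfies
  $I(U;V)\le\VZS(\alpha,\beta)$.
\end{theorem}

\begin{theorem}\label{thm:c2}
  Let $\alpha,\beta\in(0,1)$. Every pair of binary channels with
  $I(U;X)\ge\RZ(\alpha)$ and $I(Y;V)\ge\RZ(\beta)$ satisfies
  $I(U;V)\ge\VZZ(\alpha,\beta)$.
\end{theorem}

The pairs that define $\VZS$ and $\VZZ$ attain these bounds.

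\subsection{Curves of constant rate}

Let $a,b,c,d\in(0,1)$ and $\psi\in C^2(-1,1)$. Differentiating
$\E\psi(S)=\bigl(b\psi(a)+a\psi(-b)\bigr)/(a+b)$ gives
\begin{equation}\label{eq:deriv}
  \begin{aligned}
    \partial_a\E\psi(S)&=\frac b{(a+b)^2}\int_{-b}^a(b+s)\,\psi''(s)\dd s,\\
    \partial_b\E\psi(S)&=\frac a{(a+b)^2}\int_{-b}^a(a-s)\,\psi''(s)\dd s,
  \end{aligned}
\end{equation}
as one checks by integrating the right-hand sides by parts. The rate $\Rte$
corresponds to $\psi=\fe$, and the value $\Val$ to $\psi=\varphi$, where
$\varphi(s):=\E f(sT)$. Their second derivatives are
\begin{equation}\label{eq:second}
  \fe''(s)=\frac1{1-s^2},\qquad
  \varphi''(s)=\E\frac{T^2}{1+sT}=\frac{cd}{(1+cs)(1-ds)} .
\end{equation}
Both are positive, and hence so are the partial derivatives of $\Rte$ and
$\Val$ in $a$ and $b$. By \eqref{eq:sym} and continuity, $\Val$ is
non-decreasing in each variable on $[0,1]^4$. In particular, so are $\VZS$ and
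$\VZZ$.

Each $(a,b)\in(0,1)^2$ can be written uniquely as
\[
  a=\tanh(m+\xi),\qquad b=\tanh(m-\xi),\qquad m>\lvert\xi\rvert .
\]
We call $\xi$ its \emph{skew} and $m$ its \emph{half-width}.

\begin{lemma}\label{lem:curve}
  Let $\alpha\in(0,1)$. For each $\xi\in\R$, exactly one point
  $\gamma_\alpha(\xi)\in(0,1)^2$ has skew $\xi$ and rate $\RZ(\alpha)$. The
  curve $\gamma_\alpha$ is smooth, and
  $\gamma_\alpha'=\kappa\,(\partial_b\Rte,-\partial_a\Rte)$ with
  $\kappa=\kappa(\xi)>0$. It tends to $(1,\alpha)$ as $\xi\to\infty$ and to
  $(\alpha,1)$ as $\xi\to-\infty$.
\end{lemma}

\begin{proof}
  For fixed $\xi$, the rate has a positive derivative in $m$. It tends to $0$
  as $m\downarrow\lvert\xi\rvert$ and to $\log2$ as $m\to\infty$. This gives
  existence and uniqueness, and the implicit function theorem gives smoothness.
  The tangent is orthogonal to $\nabla\Rte$, so it has the stated form, and
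  differentiating $\artanh a-\artanh b=2\xi$ shows that $\kappa>0$.

  As $\xi\to\infty$, we have $a>\tanh2\xi\to1$, while $b$ decreases to a limit
  $b_\infty$. By continuity $\Rte(1,b_\infty)=\RZ(\alpha)$, so
  $b_\infty=\alpha$. By uniqueness, negating $\xi$ exchanges the two
  coordinates of $\gamma_\alpha(\xi)$, which gives the other limit.
\end{proof}

\subsection{Monotonicity in the skew}\label{sub:sign}

For $\alpha,\beta\in(0,1)$, define a smooth function on $\R^2$ by
$F_{\alpha\beta}(\xi,\eta):=\Val\bigl(\gamma_\alpha(\xi),\gamma_\beta(\eta)\bigr)$.
The symmetries \eqref{eq:sym} become
\begin{equation}\label{eq:Fsym}
  F_{\alpha\beta}(\xi,\eta)=F_{\alpha\beta}(-\xi,-\eta)=F_{\beta\alpha}(\eta,\xi).
\end{equation}

\begin{proposition}\label{prop:sign}
  If $\eta\ge0$ and $\xi+\eta\ge0$, then
  $\partial_1F_{\alpha\beta}(\xi,\eta)\le0$.
\end{proposition}

\begin{proof}
  Let $(a,b)=\gamma_\alpha(\xi)$ and $(c,d)=\gamma_\beta(\eta)$ have
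  half-widths $m$ and $n$.

  \emph{Step 1: the derivative is a covariance.} By Lemma~\ref{lem:curve},
  \eqref{eq:deriv} and the identity $(b+s)(a-s')-(a-s)(b+s')=(a+b)(s-s')$,
  \begin{align*}
    \partial_1F_{\alpha\beta}
    &=\kappa\,\bigl(\partial_a\Val\,\partial_b\Rte
       -\partial_b\Val\,\partial_a\Rte\bigr)\\
    &=\frac{\kappa\,ab}{(a+b)^3}\int_{-b}^a\int_{-b}^a
       (s-s')\,\varphi''(s)\,\fe''(s')\dd s\dd s' .
  \end{align*}
  Substitute $s=g(y):=\tanh(y-\eta)$ and $s'=g(y')$, where $y,y'$ range over
  \[
    J:=[\xi+\eta-m,\ \xi+\eta+m].
  \]
  By \eqref{eq:second}, $\fe''(s')\dd s'=\mathrm dy'$ and
  $\varphi''(s)\dd s=w(y)\dd y$, with
  \[
    w(y)=\frac{cd\,(1-s^2)}{(1+cs)(1-ds)}
    =\frac{\sinh(n+\eta)\sinh(n-\eta)}{\cosh(y+n)\cosh(y-n)}
    =\frac{\cosh2n-\cosh2\eta}{\cosh2n+\cosh2y}.
  \]
  Here we used $c=\tanh(n+\eta)$, $d=\tanh(n-\eta)$ and
  $1\pm\tanh A\tanh B=\frac{\cosh(A\pm B)}{\cosh A\cosh B}$. The double
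  integral therefore equals
  \[
    \int_J\int_J\bigl(g(y)-g(y')\bigr)\,w(y)\dd y\dd y'
    =4m^2\Cov\bigl(g(L),w(L)\bigr),
  \]
  where $L$ is uniformly distributed on $J$.

  \emph{Step 2: conditioning on $\lvert L\rvert$.} The midpoint $\xi+\eta$ of
  $J$ is non-negative. So, given $\lvert L\rvert=r$, the two signs of $L$ are
  equally likely if $r\le m-\xi-\eta$, and $L=r$ otherwise. Thus
  $\E\bigl[g(L)\bigm|\lvert L\rvert\bigr]=\bar g(\lvert L\rvert)$, where for
  $r\ge0$
  \[
    \bar g(r):=
    \begin{cases}
      \dfrac{g(r)+g(-r)}2=-\dfrac{\sinh2\eta}{\cosh2r+\cosh2\eta}
        &\text{if }r\le m-\xi-\eta,\\[10pt]
      g(r)&\text{otherwise.}
    \end{cases}
  \]
  Both expressions are non-decreasing in $r\ge0$, the first because $\eta\ge0$.
  The first is at most the second, because $g(-r)\le g(r)$. Hence $\bar g$ is
  non-decreasing. On the other hand, $w$ is even, and it decreases on
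  $[0,\infty)$ since $n>\lvert\eta\rvert$. With $L'$ an independent copy of
  $L$, we conclude that
  \begin{align*}
    \Cov\bigl(g(L),w(L)\bigr)
    &=\Cov\bigl(\bar g(\lvert L\rvert),w(\lvert L\rvert)\bigr)\\
    &=\tfrac12\,\E\Bigl[\bigl(\bar g(\lvert L\rvert)-\bar g(\lvert L'\rvert)\bigr)
      \bigl(w(\lvert L\rvert)-w(\lvert L'\rvert)\bigr)\Bigr]\le0 .
  \end{align*}
  The last line is Chebyshev's inequality for oppositely ordered
  functions~\cite[\S2.17]{HLP}.
\end{proof}

\subsection{Proof of the two theorems}

\begin{proof}[Proof of Theorems~\ref{thm:c1} and~\ref{thm:c2}]
  Given $(a,b,c,d)\in[0,1]^4$, let $\alpha:=\RZ^{-1}(\Rte(a,b))$ and
  $\beta:=\RZ^{-1}(\Rte(c,d))$ be the parameters that match its rates exactly.
  Since $\RZ$ is strictly increasing and $\VZS,\VZZ$ are non-decreasing in each
  variable, both theorems follow from
  \begin{equation}\label{eq:sandwich}
    \VZZ(\alpha,\beta)\ \le\ \Val(a,b,c,d)\ \le\ \VZS(\alpha,\beta).
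  \end{equation}
  All three terms are continuous in $(a,b,c,d)$, so we may assume that this
  point lies in $(0,1)^4$. Then $\alpha,\beta\in(0,1)$, and the middle term is
  $F(\xi,\eta)$, where $F:=F_{\alpha\beta}$ and $\xi,\eta$ are the skews of
  $(a,b)$ and $(c,d)$. By \eqref{eq:Fsym} and the symmetry of $\VZS$ and
  $\VZZ$, we may also assume $\lvert\xi\rvert\le\eta$.

  Let $\tau\ge0$. Proposition~\ref{prop:sign}, applied to $F_{\alpha\beta}$ and
  to $F_{\beta\alpha}$, gives
  \[
    \partial_1F(\tau,\tau)\le0,\quad \partial_1F(-\tau,\tau)\le0,\qquad
    \partial_2F(\tau,\tau)\le0,\quad \partial_2F(\tau,-\tau)\le0 .
  \]
  By \eqref{eq:Fsym}, the last inequality says that
  $\partial_2F(-\tau,\tau)\ge0$. Hence $F(\tau,\tau)$ is non-increasing and
  $F(-\tau,\tau)$ is non-decreasing in $\tau\ge0$. The same proposition shows
  that $F(\,\cdot\,,\eta)$ is non-increasing on $[-\eta,\eta]$. For all
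  $\tau\ge\eta$, therefore,
  \[
    F(\tau,\tau)\ \le\ F(\eta,\eta)\ \le\ F(\xi,\eta)
    \ \le\ F(-\eta,\eta)\ \le\ F(-\tau,\tau).
  \]
  Let $\tau\to\infty$. By Lemma~\ref{lem:curve}, the left end tends to
  $\Val(1,\alpha,1,\beta)=\VZZ(\alpha,\beta)$ and the right end to
  $\Val(\alpha,1,1,\beta)=\VZS(\alpha,\beta)$. This proves
  \eqref{eq:sandwich}.
\end{proof}

\section{Conclusion}

Each of the three theorems of~\cite{Pichler} has a short proof by direct
comparison. For the averaged BSC conjecture, the time-sharing weights $q_{uv}$
are simply the joint law of $(U,V)$, computed with the given channels at
crossover $p$ or $1-p$. For the bottleneck conjectures, the two extremal pairs
are the ends of a single monotone path through the given pair. As
in~\cite{Pichler}, the statements concern binary outputs. Larger output
alphabets, and the optimal channels at fixed rates for $0<p<\tfrac12$, are not
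addressed here.

\end{document}
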